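\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[Fenchel--Willmore--Chen inequality for knotted submanifolds]
{Fenchel--Willmore--Chen Inequality for Knotted Submanifolds under
Nonnegative Weighted Intermediate Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the weighted Fenchel--Willmore--Chen inequality of Lee and Wei, for
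nonnegative weighted $n$-Ricci curvature and in codimensions one and two, by an
integer factor that measures how the submanifold is knotted. We also prove the
sharp F\'ary--Milnor inequality in $3$-manifolds of nonnegative sectional
curvature and Euclidean volume growth. For a negative curvature bound no such
factor is possible.
\end{abstract}

\maketitle

A closed submanifold $\Sigma^n$ of Euclidean space with mean curvature vector
$\vec H=\frac1n\tr\mathrm{II}$ satisfies
$\int_\Sigma|\vec H|^n\ge|\mathbb S^n|$, by theorems of Fenchel \cite{Fenchel},
Willmore \cite{Willmore} and Chen \cite{Chen}. Knotting raises this bound.
F\'ary \cite{Fary} and Milnor \cite{Milnor} showed that it doubles for a knotted
curve in $\mathbb R^3$, and Milnor proved
\[
\int_\Sigma\kappa\ge2\pi\br(\Sigma),
\]
where $\br$ is the bridge number. The relation with generators of the knot group
goes back to Fox \cite{Fox}. It was carried over to knotted spheres by Sunday
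\cite{Sunday} and to the Willmore energy of surfaces in $\mathbb R^4$ by Wintgen
\cite{Wintgen}. For knotted surfaces in $\mathbb R^3$ see \cite{LR,Morton}, and
for curves in Hadamard manifolds see \cite{AB,Schmitz}.

Now let $M^{n+m}$ be complete and noncompact, with nonnegative $n$-Ricci
curvature and asymptotic volume ratio
$\theta=\lim_{r\to\infty}\vol B_r/(|B^{n+m}|r^{n+m})$. Then
$\int_\Sigma|\vec H|^n\ge\theta|\mathbb S^n|$. This is due to
Agostiniani--Fogagnolo--Mazzieri \cite{AFM} for hypersurfaces (see also
Heintze--Karcher \cite{HK}), and to Pan--Yi \cite{PY}, following Ji--Kwong
\cite{JK}, in higher codimension. Kwong--Lee--Ricci \cite{KLR} added curvature
remainders. Weighted versions were proved by Borghini--Fogagnolo \cite{BF} for
hypersurfaces and by Lee--Wei \cite{LW} in general. None of these bounds involves
the knot type of $\Sigma$. In this paper we show that the gain from knotting
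persists under the same curvature assumption.

Let $(M^N,g,e^{-f}d\vol)$ be connected, $N=n+m$, and put $\varphi=f/(N-1)$. For a
unit vector $v$ and a $k$-plane $P\perp v$ with orthonormal basis $\{e_i\}$, set
\[
\Ric^1_{k,f}(v,P)=\sum_{i=1}^k\sec(v,e_i)
+k\,(\Hess\varphi+d\varphi\otimes d\varphi)(v,v).
\]
The weighted mean curvature, reparametrized length and weighted measure are
\[
\vec H_f=\vec H+(\nabla\varphi)^\perp,\qquad
s(\gamma)=\int_\gamma e^{-2\varphi},\qquad d\mu=e^{-f-2\varphi}d\vol .
\]
For $K\le0$ let $\sn_K$ solve $\sn_K''+K\sn_K=0$, $\sn_K(0)=0$, $\sn_K'(0)=1$.
Write $\ct_K=\sn_K'/\sn_K$ and $V_K(S)=\int_0^S\sn_K^{N-1}$. Up to a null set, the
$s$-tube $C_S(\Sigma)$ consists of the points whose shortest geodesic to $\Sigma$
has $s<S$. Let
$\RV_{\mu,K}(\Sigma)=\limsup_{S\to\infty}\mu(C_S(\Sigma))/V_K(S)$. The main
theorem of \cite{LW} states that
\begin{equation}\label{curv}
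\Ric^1_{n,f}\ge nKe^{-4\varphi}
\end{equation}
implies
\begin{equation}\label{LW}
\mathcal W_K(\Sigma):=\int_\Sigma e^f\int_{S_x^\perp\Sigma}
\Big(\sqrt{-K}\,e^{-2\varphi}-\langle\vec H_f,y\rangle\Big)_+^n\,dy\,d\sigma
\ \ge\ \RV_{\mu,K}(\Sigma).
\end{equation}
Integration in $y$ gives
$\mathcal W_0(\Sigma)=\frac{|\mathbb S^{N-1}|}{|\mathbb S^n|}
\int_\Sigma e^f|\vec H_f|^n$.

We need a volume ratio that does not refer to $\Sigma$. For a nonempty compact set
$C$, let $\underline s_C(z)$ and $\overline s_C(z)$ be the least and greatest
values of $s(\gamma)$ over all minimizing geodesics $\gamma$ from points of $C$ to
$z$. Define
\[
Z_S(C)=\{\sqrt S\le\underline s_C\le\overline s_C\le S\},\qquad
\AV_\mu=\inf_C\,\limsup_{S\to\infty}\frac{\mu(Z_S(C))}{V_0(S)}.
\]
Following the notion of uniform ends in \cite{BF}, we call the weight
\emph{uniform} if for every $C$ and $\eta>0$ the function
$\overline s_C-(1+\eta)\underline s_C$ is bounded above. This holds, for example,
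if $f$ has a finite limit at infinity.

Next we define the \emph{rank} $\rho(\Sigma)\ge1$ of a closed embedded
submanifold. For $X\subset M$, call a quotient $G$ of $\pi_1(X)$
\emph{admissible} if all loops of $X$ outside some compact subset of $M$ are
trivial in $G$.
\begin{itemize}
\item If $m=2$, then $\rho(\Sigma)$ is the supremum, over admissible quotients $G$
of $\pi_1(M\setminus\Sigma)$, of the least positive number of meridians that
generate $G$. A meridian is the boundary of a small normal disc, joined to the base
point by any path.
\item If $m=1$ and $\Sigma$ is the connected boundary of a bounded domain, let
$X_1,X_2$ be the closures of its two sides. Then $\rho(\Sigma)=1+r_1+r_2$, where
$r_j$ is the supremum, over admissible quotients $G$ of $\pi_1(X_j)$, of the least
number of elements that generate $G$ together with the image of $\pi_1(\Sigma)$.
\item In all other cases $\rho(\Sigma)=1$.
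\end{itemize}
If $M$ is simply connected at infinity, for instance diffeomorphic to
$\mathbb R^N$ with $N\ge3$, the full fundamental groups are admissible. For $m=2$,
$\rho$ is then the usual meridional rank of the knot group.

\begin{thm}\label{main}
Let $(M^{n+m},g,e^{-f}d\vol)$ be complete and noncompact with
$\Ric^1_{n,f}\ge0$, and let $\Sigma^n$ be a closed embedded submanifold. Then
\[
\mathcal W_0(\Sigma)\ \ge\
\max\big\{\RV_{\mu,0}(\Sigma),\ \rho(\Sigma)\AV_\mu\big\},
\]
where $\infty\cdot0=0$. If the weight is uniform, then
$\AV_\mu=\RV_{\mu,0}(\Sigma)$, and so
\begin{equation}\label{clean}
\int_\Sigma e^f|\vec H_f|^n\,d\sigma\ \ge\
\rho(\Sigma)\,\frac{|\mathbb S^n|}{|\mathbb S^{n+m-1}|}\,\RV_{\mu,0}(\Sigma).
\end{equation}
\end{thm}

\begin{rem}
If $f$ is bounded and $M$ has Euclidean volume growth, then $\AV_\mu>0$, so the
lower bound grows linearly with the rank. We do not know whether
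$\AV_\mu=\RV_{\mu,0}(\Sigma)$, or \eqref{clean}, holds for weights that are not
uniform.
\end{rem}

\begin{rem}
The restriction to $K=0$ is necessary. In $\mathbb H^3$ the ratio of the two sides
of \eqref{LW} comes arbitrarily close to $1$ in every knot type.
Section~\ref{sec:neg} proves this and gives an additive improvement for manifolds
without cut points.
\end{rem}

For $f=0$ we obtain the following.

\begin{cor}\label{cor}
Let $M^{n+m}$ be complete with $\Ric_n\ge0$ and $\theta>0$, and let $\Sigma^n$ be
closed and embedded. Then
\begin{equation}\label{unweighted}
\int_\Sigma|\vec H|^n\,d\sigma\ge\rho(\Sigma)\,\theta\,|\mathbb S^n|.
\end{equation}
\begin{enumerate}
\item If $m=2$, this also holds with $\rho(\Sigma)$ replaced by the least number of
meridians that generate the kernel of $\pi_1(M\setminus\Sigma)\to\pi_1(M)$.
\item If $n=2$, $m=1$ and $\Sigma$ is connected and knotted, then
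$\int_\Sigma|\vec H|^2\ge8\pi\theta$.
\end{enumerate}
\end{cor}

A $3$-manifold with $\Ric\ge0$ and $\theta>0$ is diffeomorphic to $\mathbb R^3$
(see \cite{Liu}). In (2), knotted means that $\Sigma$ is not a Heegaard surface of
$\mathbb R^3\cup\{\infty\}$.

For curves we can replace the rank by the bridge number, and the result is optimal.

\begin{thm}\label{bridge}
Let $M^3$ be complete with $\sec\ge0$ and $\theta>0$. Every smooth knot or link
$\Sigma\subset M$ satisfies
\[
\int_\Sigma\kappa\ \ge\ 2\pi\,\theta\,\br(\Sigma).
\]
The bound is sharp for every $\theta\in(0,1]$ and every value of the bridge number.
\end{thm}

As in \cite{Milnor}, we count local extrema, with the distance $d_z$ from a far
point $z$ in place of a height function. The new difficulty is that $d_z$ is not
smooth and has critical points in $M$. Those of index one would produce generators
that the curvature of $\Sigma$ does not detect. We use the volume growth to
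construct a small perturbation of $d_z$ that has no such points near $\Sigma$.

\section{Proof of Theorem~\ref{main}}

In the first two subsections we assume \eqref{curv} with any $K\le0$.

\subsection{Hessian comparison}
For a function $u$ set
\[
\Hess_\varphi u=\Hess u-\langle\nabla\varphi,\nabla u\rangle g .
\]
For a subspace $T$ of a tangent space, $\tr_T$ is the trace over $T$ and
$\nabla^Tu$ is the projection of $\nabla u$ to $T$.

Let $z=\exp_x(t\xi)$, where $|\xi|=1$ and $t>0$ is less than the cut time of $\xi$.
Let $s$ be the reparametrized length of this geodesic. For $n\le k\le N-1$ and every
$k$-plane $P\subset\xi^\perp$ we have, by \cite[Section 1]{LW} (see also \cite{WY}),
\begin{align}
\tr_P\Hess_\varphi d_z(x)&\le k\,e^{-2\varphi(x)}\ct_K(s),\label{hess}\\
J(t,\xi):=t^{N-1}|\det(D\exp_x)_{t\xi}|&\le e^{f(x)+f(z)}\sn_K^{N-1}(s).\label{jac}
\end{align}
Indeed, along a geodesic the function $h=e^\varphi\sn_K(s)$ solves
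$h''=(\varphi''+\varphi'^2-Ke^{-4\varphi})h$, and \eqref{curv} gives
$\Ric^1_{k,f}\ge kKe^{-4\varphi}$ by averaging. The index lemma, applied to $h$
times parallel fields on the geodesic from $z$, yields \eqref{hess}. Integrating
the case $k=N-1$ yields \eqref{jac}.

We need \eqref{hess} for planes that are not orthogonal to the geodesic.

\begin{lem}\label{tilt}
For each compact set $C$ there is a constant $\Lambda$ with the following property.
If $x\in C$ is not a cut point of $z$, $d_z(x)\ge1$, and $T\subset T_xM$ is any
$k$-plane with $n\le k\le N-1$, then
\[
\tr_T\Hess_\varphi d_z\le k\,e^{-2\varphi(x)}\ct_K(s)+\Lambda|\nabla^Td_z|^2 .
\]
\end{lem}

\begin{proof}
The usual Hessian comparison on the $1$-neighborhood of $C$ gives
$B:=\Hess_\varphi d_z\le\Lambda_0g$, with $\Lambda_0\ge0$ independent of $z$. Choose
orthonormal $e_1,\dots,e_k\perp\nabla d_z$ such that $T$ is spanned by
$\cos\alpha\,e_1+\sin\alpha\,\nabla d_z$ and $e_2,\dots,e_k$. Since
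$B(e_1,\nabla d_z)=0$,
\[
\tr_TB=\cos^2\alpha\sum_{i=1}^kB(e_i,e_i)
+\sin^2\alpha\Big(B(\nabla d_z,\nabla d_z)+\sum_{i=2}^kB(e_i,e_i)\Big).
\]
Apply \eqref{hess} to the first sum and take $\Lambda=N\Lambda_0$.
\end{proof}

\subsection{Jacobian of the tilted normal exponential map}
Fix $\Psi\in C_c^\infty(M)$. Let $\psi=\varepsilon\Psi$, where
$\varepsilon\in[0,1]$ is so small that $|\nabla\psi|\le\frac12$, and put
\[
F_z=d_z-\psi .
\]
This function is proper. It decreases at rate at least $\frac12$ along every
minimizing geodesic to $z$. For $(x,y)\in S^\perp\Sigma$ and $t>0$ define
\[
c=\sqrt{1-|\nabla^\Sigma\psi|^2},\qquad \xi(x,y)=-\nabla^\Sigma\psi+cy,\qquad
\Phi(x,y,t)=\exp_x(t\xi(x,y)).
\]
Maps of this kind were used by Brendle \cite{Brendle}. The next lemma is a polar
form of the factorization of Pan--Yi \cite{PY}; see also \cite{KLR}.

\begin{lem}\label{factor}
Let $t$ be less than the cut time of $\xi=\xi(x,y)$, and let $z=\Phi(x,y,t)$. Then
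$x$ is a critical point of $F_z|_\Sigma$. If $Q$ is the Hessian of $F_z|_\Sigma$ at
$x$, then
\[
|\det D\Phi|=c^{m-2}J(t,\xi)\,|\det Q| .
\]
\end{lem}

\begin{proof}
Keep $z$ fixed and let $w=\xi+\nabla d_z$. Its tangential part is
$\nabla^\Sigma F_z$, and $w=0$ at the given point. For $p$ near $x$ we have
$\exp_p(-d_z\nabla d_z)=z$. Hence, along a curve $(x(\tau),y(\tau),t(\tau))$ through
the given point,
\[
(D\exp_x)_{t\xi}^{-1}\,\tfrac{d}{d\tau}\Phi
=\nabla_\tau(t\xi+d_z\nabla d_z)=(t-d_z)'\,\xi+t\,\nabla_\tau w .
\]
Here $\nabla_\tau w\perp\xi$, because $\xi$ and $\nabla d_z$ are unit vectors, and
the tangential part of $\nabla_\tau w$ is $Qx'$.

This linear map sends $\partial_t$ to $\xi$ and acts as multiplication by $tc$ on
the vertical space $V=T_x^\perp\Sigma\cap y^\perp$. Let
$P=(\mathbb R\xi\oplus V)^\perp$. Both $P$ and $T_x\Sigma$ are hyperplanes of
$T_x\Sigma\oplus\mathbb Ry$, with unit normals $\xi$ and $y$. So the projection
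$P\to T_x\Sigma$ has determinant $c$, and the horizontal block has determinant
$t^n\det Q/c$ up to sign. Multiplying the three blocks gives the formula.
\end{proof}

Call $z\notin\Sigma$ \emph{generic} if it is a regular value of $\Phi$ and is not of
the form $\Phi(x,y,t)$ with $t$ equal to the cut time of $\xi(x,y)$. Almost every
point is generic, by Sard's theorem and because the graph of the cut time is a null
set. For generic $z$, Lemma~\ref{factor} shows the following.
\begin{itemize}
\item[$(*)$] Suppose that a minimizing geodesic from $x\in\Sigma$ to $z$ has unit
initial vector with tangential part $-\nabla^\Sigma\psi$. Then $F_z$ is smooth near
$x$, and $x$ is a nondegenerate critical point of $F_z|_\Sigma$. There are finitely
many such $x$.
\end{itemize}
By the first variation formula, $(*)$ applies to every local minimum of
$F_z|_\Sigma$. Let $\nu(z)$ be the number of local minima. Let $\nu_S(z)$ be the
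number of those whose minimizing geodesic to $z$ has $s\le S$.

\begin{prop}\label{count}
There is a constant $L$, independent of $\varepsilon$, such that
\[
\limsup_{S\to\infty}\frac1{V_K(S)}\int_{\{d(\cdot,\Sigma)\ge1\}}\nu_S\,d\mu
\ \le\ \mathcal W_K(\Sigma)+L\varepsilon .
\]
\end{prop}

\begin{proof}
Let $(x,y,t)$, with $t\ge1$, correspond to a local minimum. Then $Q\ge0$ and
$\nabla d_z=-\xi=-y+O(\varepsilon)$. By Lemma~\ref{tilt},
\begin{align*}
\tr Q&=\tr_{T_x\Sigma}\Hess_\varphi d_z
+n\langle\vec H+\nabla\varphi,\nabla d_z\rangle-\Delta_\Sigma\psi\\
&\le n\big(e^{-2\varphi(x)}\ct_K(s)-\langle\vec H_f,y\rangle+L_1\varepsilon\big).
\end{align*}
Moreover $\det Q\le(\tr Q/n)^n$, $ds=e^{-2\varphi(z)}dt$, and we may assume
$c^{m-2}\le1+L_1\varepsilon$. By the area formula, Lemma~\ref{factor} and
\eqref{jac}, the integral of $\nu_S$ is at most $1+L_1\varepsilon$ times
\[
\int_\Sigma e^f\int_{S_x^\perp\Sigma}\int_0^S
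\big(e^{-2\varphi(x)}\ct_K(s)-\langle\vec H_f,y\rangle+L_1\varepsilon\big)_+^n
\sn_K^{N-1}(s)\,ds\,dy\,d\sigma .
\]
Divide by $V_K(S)$ and use $\ct_K(s)\to\sqrt{-K}$.
\end{proof}

Taking $\varepsilon=0$ and counting only the global minimum recovers \eqref{LW}.

\subsection{A strictly $n$-convex function}
In this subsection and the next we assume $K=0$ and $\AV_\mu>0$. Note that
$Z_S(C)$ leaves every compact set as $S\to\infty$.

Wu \cite{Wu} and Shen \cite{Shen93} obtained partially convex functions by composing
Busemann functions with a very convex function. We use the same device, and obtain
strictness by averaging over far points.

\begin{lem}\label{convex}
For every compact set $C$ there is $\Psi\in C_c^\infty(M)$ such that
$\tr_T\Hess_\varphi\Psi>0$ for every subspace $T$ of dimension at least $n$ at every
point of $C$.
\end{lem}

\begin{proof}
By averaging, it suffices to treat $\dim T=n$. Let $C^+$ be the closed
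$1$-neighborhood of $C$, let $D=\diam C^+$, and fix $o\in C$. There are arbitrarily
large $S$ for which $Z=Z_S(C^+)$ has measure at least $\frac12\AV_\mu V_0(S)$. For
such $S$, write $\mathbb E$ for the $\mu$-average over $z\in Z$. Let $\Lambda$ be the
constant of Lemma~\ref{tilt} for $C^+$, enlarged so that
$ne^{-2\varphi}\le\Lambda$ on $C^+$. Fix any $\lambda\ge\Lambda+1$ and put
\begin{equation}\label{Psi0}
u_z=e^{\lambda(d_z(o)-d_z)},\qquad\Psi_0=\mathbb E\,u_z .
\end{equation}

Let $q\in C^+$ and let $T\subset T_qM$ be an $n$-plane. Almost every $z\in Z$ lies
outside the cut locus of $q$, and for these $z$ Lemma~\ref{tilt} gives
\[
\tr_T\Hess_\varphi u_z
=\lambda u_z\big(\lambda|\nabla^Td_z|^2-\tr_T\Hess_\varphi d_z\big)
\ge\lambda u_z\big(|\nabla^Td_z|^2-\Lambda S^{-1/2}\big).
\]
By \eqref{jac}, the points of $Z$ reached from $q$ by minimizing geodesics with
directions in a set $E\subset S_qM$ have measure at most $e^{f(q)}|E|V_0(S)$. The
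set of unit vectors whose projection to $T$ is shorter than $\eta$ has measure
tending to $0$ with $\eta$. Hence $\mathbb E|\nabla^Td_z|^2\ge c_1>0$, with $c_1$
independent of $q$, $T$ and $S$. Since $e^{-\lambda D}\le u_z\le e^{\lambda D}$ on
$C^+$, we can fix $S$ so large that
\begin{equation}\label{average}
\mathbb E\,\tr_T\Hess_\varphi u_z(q)\ge c_2>0
\qquad\text{for all }q\in C^+\text{ and all }T.
\end{equation}

We smooth $\Psi_0$ by the convolution of Greene--Wu \cite{GW}. Near $C$ let
\[
\Psi(x)=\int_{T_xM}\Psi_0(\exp_xw)\,\zeta_\delta(w)\,dw ,
\]
where $\zeta_\delta$ is a smooth radial probability density supported in
$|w|<\delta$. Let $e_1,\dots,e_n$ be an orthonormal basis of $T\subset T_xM$, with
$x\in C$. Put $c_{i,w}(\tau)=\exp_{\exp_x(\tau e_i)}(w_\tau)$, where $w_\tau$ is the
parallel translate of $w$. These curves start at $q=\exp_xw$ with acceleration
$O(\delta)$. Their initial velocities $E_i$ have Gram matrix $I+O(\delta)$ and span
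an $n$-plane $T_w$.

The functions $u_z$ are uniformly Lipschitz and uniformly semiconvex on $C^+$. So
Fatou's lemma applies to their second difference quotients along the curves
$c_{i,w}$. Also $\langle\nabla\varphi,\nabla\Psi\rangle(x)$ differs by $O(\delta)$
from the average of $\langle\nabla\varphi,\nabla u_z\rangle(q)$ over $z$ and $w$.
Therefore
\[
\tr_T\Hess_\varphi\Psi(x)\ge
\int\mathbb E\sum_i\Hess_\varphi u_z(E_i,E_i)\,\zeta_\delta(w)\,dw-O(\delta).
\]
Since $\Hess_\varphi u_z$ is uniformly bounded below, the inner sum is at least
$(1-L\delta)\tr_{T_w}\Hess_\varphi u_z-O(\delta)$ for a constant $L$. By
\eqref{average}, the right-hand side is positive for small $\delta$. Finally, cut off
$\Psi$ outside a neighborhood of $C$.
\end{proof}

\subsection{Local connectedness of sublevel sets}
We say that $F_z$ is \emph{connected at} $p\ne z$ if, for every small ball $U$ about
$p$, a single component $\Omega$ of $U\cap\{F_z<F_z(p)\}$ contains all points of
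$\{F_z<F_z(p)\}$ that are sufficiently close to $p$. This property fails at a
critical point of index one.

\begin{lem}\label{connected}
Let $\Psi$ be given by Lemma~\ref{convex} for a compact set $C'$. If
$\varepsilon>0$ is small and $S\ge S_0(\varepsilon)$, then for every $z\in Z_S(C')$
the function $F_z$ is connected at every point of $C'$.
\end{lem}

\begin{proof}
Let $p\in C'$, $F=F_z$ and $t=F(p)$. Let $r$ be half the radius of $U$. For each
minimizing geodesic $\gamma$ from $p$ to $z$, the arc $\gamma((0,r])$ lies in a
component $\Omega_\gamma$ of $U\cap\{F<t\}$. Suppose $q_j\to p$ and $F(q_j)<t$. After
passing to a subsequence, minimizing geodesics $\gamma_j$ from $q_j$ to $z$ converge
to some $\gamma$. For large $j$ we have $\gamma_j([0,r])\subset U\cap\{F<t\}$ and
$\gamma_j(r)\in\Omega_\gamma$, so $q_j\in\Omega_\gamma$. It therefore suffices to
show that $\Omega_\gamma$ does not depend on $\gamma$.

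Take two such geodesics $\gamma_1,\gamma_2$. We use Calabi's support functions.
Choose $z_i$ on $\gamma_i$ shortly before $z$, so that the segment from $p$ to $z_i$
has $s\ge\frac12\sqrt S$, and put $F_i=d_{z_i}+d(z_i,z)-\psi$. Then $F_i$ is smooth
near $p$, $F_i\ge F$, $F_i(p)=t$, and $a_i=\nabla F_i(p)\ne0$. Near $p$ the set
$\{F_i<t\}$ is a half-ball that meets $\gamma_i$, so it lies in $\Omega_{\gamma_i}$.
We need points arbitrarily close to $p$ at which $F_1<t$ and $F_2<t$.

Such points exist to first order unless $\lambda_1a_1+\lambda_2a_2=0$ for some
$\lambda_i>0$ with $\lambda_1+\lambda_2=1$. In that case let
$T=a_1^\perp=a_2^\perp$ and $\bar F=\lambda_1F_1+\lambda_2F_2$. At $p$ we have
$\nabla\bar F=0$ and $\nabla^Td_{z_i}=\varepsilon\nabla^T\Psi$. Lemma~\ref{tilt} with
$k=N-1$ gives
\[
\tr_T\Hess\bar F=\tr_T\Hess_\varphi\bar F
\le LS^{-1/2}+L\varepsilon^2-\varepsilon\tr_T\Hess_\varphi\Psi ,
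\]
with $L$ independent of $p$, $z$, $\varepsilon$ and $S$. The right-hand side is
negative if $\varepsilon$ is small and then $S$ is large.

Hence there is $e\in T$ such that the numbers $h_i=\Hess F_i(e,e)$ satisfy
$\bar h=\lambda_1h_1+\lambda_2h_2<0$. Since $\sum\lambda_i(\bar h-h_i)=0$, there is a
vector $w$ with $\langle a_i,w\rangle=\bar h-h_i$ for $i=1,2$. Then
\[
F_i\big(\exp_p(\tau e+\tfrac12\tau^2w)\big)=t+\tfrac12\bar h\tau^2+o(\tau^2)<t
\]
for both $i$ and all small $\tau\ne0$.
\end{proof}

\subsection{Local minima and generators}
This subsection uses no curvature assumption. Suppose we are in one of the first two
cases of the definition of $\rho$. Fix an admissible quotient, or one for each side if
$m=1$. Let $\rho_0$ be the corresponding number, so that $\rho(\Sigma)$ is the
supremum of the numbers $\rho_0$.

Admissible quotients are finitely generated, by van Kampen's theorem applied to a
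large compact smooth domain. Choose a compact set $C$ that contains $\Sigma$, the
bounded side if $m=1$, and a wedge of generating loops for each quotient. Take $C$ so
large that loops outside $C$ are trivial in the quotients. Let $C'$ be the closed
neighborhood of $C$ of radius $3\diam C+4$.

\begin{prop}\label{generators}
If $z\notin C'$ is generic and $F_z$ is connected at every point of $C'$, then
$\nu(z)\ge\rho_0$.
\end{prop}

\begin{proof}
Write $F=F_z$, and let $x_1,\dots,x_\nu$ be the local minima of $F|_\Sigma$. Let
$X=M\setminus\Sigma$ if $m=2$, and let $X$ be one of $X_1,X_2$ if $m=1$. Let $G$ be
the chosen quotient of $\pi_1(X)$ and put $X^t=X\cap\{F<t\}$.

\emph{Step 1: a covering.} We define a subgroup $G_0\subset G$. Let $\hat X\to X$ be
the covering associated with its preimage in $\pi_1(X)$. We also define a set
$A\subset X$ and a section $\omega_A$ of the covering over $A$.

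Let $m=2$. The set $\{F<t\}$ is connected, since it contains the minimizing geodesics
from its points to $z$. So $X^t$ is connected too. Take a small ball $U_i$ about
$x_i$, with distinguished component $\Omega_i$. Join $z$ to a point
$q_i\in\Omega_i\setminus\Sigma$ by a path in $X^{F(x_i)}$. This path and a generator
of $\pi_1(U_i\setminus\Sigma,q_i)\cong\mathbb Z$ define a meridian. Let $G_0$ be
generated by these $\nu$ meridians. Let $A=\{z\}$, and let $\omega_A(z)$ be the base
point of $\hat X$.

Let $m=1$. Follow the minimizing geodesic from $x_i$ to $z$ until it first returns to
$\Sigma$ or reaches $z$, and call this arc $\alpha_i$. These arcs have disjoint
interiors, and the arc from a global minimum reaches $z$. Put
$Y=\Sigma\cup\bigcup_i\alpha_i$. Then $Y\cap X_j$ is homotopy equivalent to the wedge
of $\Sigma$ with $k_j$ circles, where $k_1+k_2=\nu-1$. Let $G_0$ be the image of
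$\pi_1(Y\cap X)$. The covering then has a section $\omega_Y$ over $Y\cap X$. Let
$\omega_A$ be its restriction to $A=(\Sigma\cup\{z\})\cap X$.

In both cases it suffices to prove $G_0=G$. Put $t_*=\max_CF+1$. Since $X^{t_*}$
contains a wedge of generating loops, it suffices to find a section over $X^{t_*}$.

\emph{Step 2: continuation.} Call a section \emph{normalized} if it agrees with
$\omega_A$ wherever both are defined. Every component of $X^t$ meets $A$, so there is
at most one normalized section over $X^t$. One exists for $t$ slightly larger than
$F(z)$. Let $t_0$ be the supremum of the $t\le t_*$ for which one exists. By
uniqueness there is a normalized section $\omega$ over $X^{t_0}$. Suppose $t_0<t_*$.

We claim that each $p\in\overline X$ with $F(p)=t_0$ is the center of a ball $B$ such
that some normalized section $\omega_p$ over $B\cap X$ agrees with $\omega$ on
$B\cap X^{t_0}$.

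Assume the claim. Cover the compact set $\overline X\cap\{F=t_0\}$ by finitely many
small balls $B(p_i,r_i)$ such that the claim holds on $B(p_i,3r_i)$. If two of these
balls meet and $r_j\le r_i$, then $B(p_j,r_j)\subset B(p_i,3r_i)$. The set
$B(p_j,r_j)\cap X$ is connected and meets $X^{t_0}\cup A$, so
$\omega_{p_i}=\omega_{p_j}$ on it. The sections therefore glue to a normalized
section over $X^t$ for some $t>t_0$, a contradiction.

\emph{Step 3: proof of the claim.} First let $p\notin C'$. The oscillation of $F$ on
$C$ is at most $\frac32\diam C$, and $F$ decreases at rate at least $\frac12$ towards
$z$. So for $q$ near $p$, no minimizing geodesic from $q$ to $z$ meets $C$. These
geodesics lie in the component $E$ of $M\setminus C$ that contains $z$. Loops in $E$
are trivial in $G$, so there is a normalized section over $E$. If $q\in X^{t_0}$, the
geodesic lies in $E\cap X^{t_0}$, and so this section agrees with $\omega$ at $q$.

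Now let $p\in C'$. Let $U$ be a small ball about $p$, with distinguished component
$\Omega$. It suffices to find a normalized section over $U\cap X$ that agrees with
$\omega$ on $\Omega\cap X$. If $p\notin\Sigma$, this exists because $U$ is simply
connected and $\Omega$ is connected. If $p\in\Sigma$, then either $\Omega$ meets
$\Sigma$ or $p$ is one of the $x_i$.

Let $p\in\Sigma$ and $m=2$. If $\Omega$ meets $\Sigma$, then $\Omega\setminus\Sigma$
contains a generator of $\pi_1(U\setminus\Sigma)$, and $\omega$ lifts it to a closed
loop. If $p=x_i$, take $U=U_i$. The generator then lifts to a closed loop at
$\omega(q_i)$, by the definition of $G_0$. In either case there is a section over
$U\setminus\Sigma$ that agrees with $\omega$ at one point of the connected set
$\Omega\setminus\Sigma$, hence on all of it.

Let $p\in\Sigma$ and $m=1$. Let $\omega_p$ be the normalized section over the
half-ball $U\cap X$. If $\Omega$ meets $\Sigma$, then every point of $\Omega\cap X$
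can be joined to $\Sigma$ within $\Omega\cap X$, so $\omega_p=\omega$ there.
Otherwise $p=x_i$ and $\Omega$ lies on one side of $\Sigma$. There is nothing to
prove unless $\Omega\subset X$, and then $\alpha_i\subset X$. The sections $\omega$
and $\omega_Y$ agree on $\alpha_i\setminus\{x_i\}$, because they agree at its far
end. The sections $\omega_p$ and $\omega_Y$ agree on $\alpha_i$ near $x_i$. Hence
$\omega_p=\omega$ at a point of $\Omega$, and so on all of $\Omega$.
\end{proof}

\subsection{Passing to the limit}
The bound by $\RV_{\mu,0}(\Sigma)$ is \eqref{LW}. If $C\supset\Sigma$, then
$Z_S(C)\subset C_{S+1}(\Sigma)$ up to a null set. Thus
$\AV_\mu\le\RV_{\mu,0}(\Sigma)$, which settles the case $\rho(\Sigma)=1$.

In the remaining cases we may assume $\AV_\mu>0$. Fix $\rho_0$ and $C'$ as above, and
take $\Psi$ from Lemma~\ref{convex} for $C'$. Let $\varepsilon>0$ be small and then
$S$ large. By Lemma~\ref{connected} and Proposition~\ref{generators}, we have
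$\nu_S=\nu\ge\rho_0$ almost everywhere on $Z_S(C')$. Proposition~\ref{count} gives
\[
\rho_0\AV_\mu\le\mathcal W_0(\Sigma)+L\varepsilon .
\]
Let $\varepsilon\to0$ and take the supremum over $\rho_0$.

Finally, suppose the weight is uniform. Fix $C\supset\Sigma$ and $\eta\in(0,1)$, so
that $\overline s_C\le(1+\eta)\underline s_C+L$ for some $L$. Put $S'=(1+\eta)S+L$.
Then
\[
C_S(\Sigma)\subset\{\overline s_C\le S'\}
\subset Z_{S'}(C)\cup\{\overline s_C\le2\sqrt{S'}+L\}.
\]
By \eqref{jac} the last set has measure $O(S^{N/2})$. Hence
$\RV_{\mu,0}(\Sigma)\le(1+\eta)^N\AV_\mu$. Letting $\eta\to0$ completes the proof of
Theorem~\ref{main}. \qed

\section{The Unweighted Case and the F\'ary--Milnor Inequality}

In this section $f=0$, $\Ric_n\ge0$ and $\theta>0$. Then
$\AV_\mu=\theta|\mathbb S^{N-1}|$, so \eqref{unweighted} follows from
Theorem~\ref{main}.

\subsection{An exhaustion by handlebodies}
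The volume argument in the next proof is the one behind Shen's theorem \cite{Shen96}
that Busemann functions are proper under Euclidean volume growth.

\begin{prop}\label{handle}
Every compact subset of $M$ lies in the interior of a compact connected smooth domain
$W$ with the following property. There is $\Psi\in C_c^\infty(M)$ that is a Morse
function on $W$, satisfies $\tr_T\Hess\Psi>0$ on $W$ for all $n$-planes $T$, equals a
regular value $a$ on $\partial W$, and is less than $a$ in the interior of $W$.
\end{prop}

\begin{proof}
Fix $o\in M$. For $v\in S_oM$ let $\Theta(t,v)=J(t,v)/t^{N-1}$ before the cut time,
and $\Theta(t,v)=0$ afterwards. As $t\to\infty$, this decreases to a function
$\Theta(v)$ with integral $\theta|\mathbb S^{N-1}|$.

For $q$ with $d(o,q)=3r$, let $E_q$ be the set of directions whose geodesics meet
$B(q,r)$ before the cut time. By Bishop--Gromov,
\[
\theta|B^N|r^N\le\vol B(q,r)\le\frac{(4r)^N}{N}\int_{E_q}\Theta(2r,v)\,dv .
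\]
Since $\Theta(2r,\cdot)\to\Theta$ in $L^1$, we get
$\int_{E_q}\Theta\ge5^{-N}\theta|\mathbb S^{N-1}|$ for all such $q$ once $r$ is large.
We also take $r$ so large that $B(o,r/2)$ contains the given compact set.

Apply the construction of Lemma~\ref{convex} to $C=\overline B(o,3r)$. If $S$ is
large, then for each $q$ a fraction at least $6^{-N}$ of the points $z\in Z$ are
joined to $o$ by a minimizing geodesic through $B(q,r)$. These points satisfy
$d_z(o)-d_z(q)\ge r$. By \eqref{Psi0}, $\Psi_0\ge6^{-N}e^{\lambda r}$ on
$\partial B(o,3r)$, whereas $\Psi_0\le e^{\lambda r/2}$ on $B(o,r/2)$. Choosing
$\lambda$ large, then $S$ large and then $\delta$ small, we obtain
\[
\max_{\overline B(o,r/2)}\Psi<\min_{\partial B(o,3r)}\Psi .
\]
Perturb $\Psi$ to be Morse on $C$, and choose a regular value $a$ between these two
numbers. Let $W$ be the component of $\{\Psi\le a\}\cap C$ that contains $o$.
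\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Suppose first that $M$ is simply connected. Take $W$ with $\Sigma$ in its
interior. The critical points of $\Psi$ in $W$ have index at most $n-1=N-3$. So $M$
is obtained from $M\setminus\operatorname{int}W$ by attaching handles of index at
least $3$, and $M\setminus\operatorname{int}W$ is simply connected. Thus
$\pi_1(M\setminus\Sigma)$ is itself admissible, and \eqref{unweighted} is the claim.

In general $\pi_1(M)$ has finite order $k$, because $\Ric\ge0$ and $\theta>0$
\cite{Li,Anderson}. Let $\tilde\Sigma$ be the preimage of $\Sigma$ in the universal
cover $\tilde M$. Then $\pi_1(\tilde M\setminus\tilde\Sigma)$ is the kernel in (1),
and meridians correspond to meridians. Passing to $\tilde M$ multiplies both $\theta$
and $\int|\vec H|^n$ by $k$, so the first case applies.

(2) If $\rho(\Sigma)=1$, then $\pi_1(\Sigma)$ maps onto the fundamental groups of both
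sides of $\Sigma$ in $S^3$. By a standard consequence of the loop theorem, both sides
are then handlebodies. So a knotted surface has $\rho(\Sigma)\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{bridge}}
The bridge number of a link is the least number of local maxima of $|x|^2$ on an
isotopic link in $\mathbb R^3\setminus\{0\}$ on which $|x|^2$ is a Morse function.

Take $W$ and $\Psi$ from Proposition~\ref{handle}, with $n=1$ and
$\Sigma\subset\operatorname{int}W$. Then $\Hess\Psi>0$ on $W$. Fix a small
$\varepsilon>0$. We show that $\nu(z)\ge\br(\Sigma)$ for all sufficiently far generic
$z$. Proposition~\ref{count} then gives
$4\pi\theta\br(\Sigma)\le2\int_\Sigma\kappa+L\varepsilon$, and the inequality follows
as $\varepsilon\to0$.

Put $b=-F_z$. Since $\Hess d_z\le g/d_z$ in the sense of distributions, for far $z$ we
have $\Hess b\ge c_0g$ near $W$ with $c_0>0$. Identify $M$ with $\mathbb R^3$ and cut
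off $b$ outside a neighborhood of $W$. Let $b_\delta$ be its convolution with the
Gaussian $\zeta_\delta$ of width $\delta$. As $b$ is Lipschitz, convolution commutes
with the Christoffel term of the Hessian up to $O(\delta)$. Hence $\Hess b_\delta>0$
on $W$ for small $\delta$. In particular, along an arclength parametrization $\gamma$
of $\Sigma$ we have $(b_\delta\circ\gamma)''\ge-L$, uniformly in $\delta$.

We claim that for small $\delta$ the function $b_\delta|_\Sigma$ is Morse with exactly
$\nu(z)$ local maxima. The function $b\circ\gamma$ is semiconvex. Its one-sided
derivatives $D^-\le D^+$ are the least and greatest values of
$\langle\xi+\nabla\psi,\gamma'\rangle$, where $\xi$ ranges over the initial vectors of
minimizing geodesics to $z$. By $(*)$, a point with $0\in[D^-,D^+]$ is either a smooth
nondegenerate critical point or a corner with $D^-<0<D^+$. Such points form a closed
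discrete set, so they are finite in number. By uniform semiconvexity, critical points
of $b_\delta\circ\gamma$ can accumulate only at these points as $\delta\to0$.

Near a smooth critical point, $b_\delta\to b$ in $C^2$. So there is exactly one
critical point of $b_\delta\circ\gamma$ nearby, and it is nondegenerate of the same
type.

Now let $\gamma(0)$ be a corner and $e=\gamma'(0)$. The directional derivative $b_0$
of $b$ at $\gamma(0)$ is convex and positively homogeneous, with $b_0(\pm e)>0$. In
$C^2_{\mathrm{loc}}(\mathbb R)$,
\[
\delta^{-1}\big(b_\delta(\gamma(\delta\tau))-b(\gamma(0))\big)\longrightarrow
k(\tau):=(b_0*\zeta_1)(\tau e).
\]
We have $k'(\tau)\to\pm b_0(\pm e)$ as $\tau\to\pm\infty$. So the nonnegative measure
$\partial_e^2b_0$ is nonzero, and $k''>0$ everywhere because the Gaussian is positive.
Choose $R$ with $k'(-R)<0<k'(R)$. For small $\delta$, the function
$b_\delta\circ\gamma$ has exactly one critical point in $[-R\delta,R\delta]$, a
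nondegenerate minimum. The bound $(b_\delta\circ\gamma)''\ge-L$ excludes other
critical points in a neighborhood of $0$ that does not depend on $\delta$. This proves
the claim.

Let $\chi$ be smooth, convex and nondecreasing on $(-\infty,a)$, equal to zero up to
$\max_\Sigma\Psi$, and tending to infinity at $a$. Then $h=b_\delta+\chi(\Psi)$ is
proper and bounded below on $\operatorname{int}W$, and $\Hess h>0$. So $h$ has exactly
one critical point, and a diffeomorphism $\operatorname{int}W\to\mathbb R^3$ carries
$h$ to $|x|^2+\text{const}$. Every embedding of $\mathbb R^3$ in itself is isotopic to
a linear one, so this diffeomorphism preserves the link type up to reflection. The
restriction $h|_\Sigma=b_\delta|_\Sigma$ is Morse with $\nu(z)$ local maxima. This
remains true if we move $\Sigma$ slightly off the critical point of $h$. Hence
$\br(\Sigma)\le\nu(z)$.

\subsection{Sharpness}
Given $\theta\in(0,1]$, let $M'$ be $\mathbb R^{n+1}$ with a rotationally symmetric
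metric of nonnegative sectional curvature that equals
$dr^2+\theta^{2/n}r^2g_{\mathbb S^n}$ outside a compact set. Then
$M=M'\times\mathbb R$ has asymptotic volume ratio $\theta$. A large sphere
$\{r=r_0\}\times\{t\}$ has $\int|\vec H|^n=\theta|\mathbb S^n|$.

Let $n=1$. The $(k,k+1)$ torus knot has bridge number $k$ \cite{Schubert}. It is a
closed $k$-braid, so it can be placed $C^2$-close to the $k$-fold cover of this
circle. Its total curvature is then arbitrarily close to $2\pi\theta k$. This completes
the proof of Theorem~\ref{bridge}. \qed

\begin{rem}
For every $n$, the union of $k$ such spheres at different heights has
$H_1(M\setminus\Sigma)=\mathbb Z^k$ and gives equality in \eqref{unweighted}. We do not
claim that \eqref{unweighted} is sharp for connected knotted submanifolds of dimension
$n\ge2$.
\end{rem}

\section{The Case $K<0$}\label{sec:neg}

\begin{prop}
In $\mathbb H^3$, with $f=0$, the infimum of
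$\mathcal W_{-1}(\Sigma)/\RV_{\mu,-1}(\Sigma)$ over any knot type is $1$.
\end{prop}

\begin{proof}
A normal geodesic of a round circle minimizes the distance to the circle until it
reaches the axis. This happens exactly when the Jacobian
$\sinh t\,(\cosh t-\langle\vec H,y\rangle\sinh t)$ of the normal exponential map
vanishes. So round circles give equality in \eqref{LW}. Both sides are at least $2\pi$
times the length.

Tie a scaled-down copy of a fixed knotted arc into the circle. As the scale tends to
zero, $\mathcal W_{-1}$ increases by at most a constant that depends only on the arc.
The ratio $\RV_{\mu,-1}$ converges to that of the circle, since a change by $\eta$ in
Hausdorff distance changes it by a factor at most $e^{2\eta}$. Now let the radius of
the circle tend to infinity.
\end{proof}

When distance functions are smooth, knotting still contributes an additive term.

\begin{prop}
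Assume \eqref{curv} with $K\le0$, and suppose that $M$ has no cut points. Then every
closed embedded $\Sigma^n$ satisfies
\[
\mathcal W_K(\Sigma)\ge\RV_{\mu,K}(\Sigma)
+(\rho(\Sigma)-1)\liminf_{S\to\infty}\frac{\mu(\{\overline s_\Sigma<S\})}{V_K(S)} .
\]
\end{prop}

\begin{proof}
Take $\varepsilon=0$. Away from $z$, the function $F_z=d_z$ is smooth with nonzero
gradient, so it is connected at every point. Almost everywhere on $C_S(\Sigma)$ we
have $\nu_S\ge1$. By Proposition~\ref{generators}, $\nu_S\ge\rho_0$ almost everywhere
on the subset $\{\overline s_\Sigma<S\}\setminus C'$. Apply Proposition~\ref{count}
and take the supremum over $\rho_0$.
\end{proof}

\end{document}
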